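\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pc}{\mathcal P}
\DeclareMathOperator{\Par}{par}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Monster potentials and the Kac determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the parameters at which the monster potentials of Bazhanov,
Lukyanov and Zamolodchikov degenerate. For every central charge $c\ne1$ and
every level, the product of the poles of all the potentials is an explicit
product of the factors of the Kac determinant. Thus poles reach the origin
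exactly when the Virasoro Verma module has a null vector at that level. At a Kac
weight, for all but finitely many $c$, the number of surviving potentials of a
given level, counted with multiplicity, is the dimension of that level of the
irreducible module.
\end{abstract}

\maketitle

\section{Introduction}

Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ} attached to a Virasoro module
of central charge $c$ and highest weight $\Delta$ a family of Schr\"odinger
potentials, now called monster potentials. A potential of level $N$ has apparent
singularities $z_1,\dots,z_N\ne0$ that satisfy the algebraic system \eqref{blz}.
These potentials are expected to label the eigenvectors of the quantum KdV
Hamiltonians at level $N$. If $\Delta$ is a Kac weight $\Delta_{m,n}$, the
irreducible module is smaller than the Verma module, so some solutions of the
system should disappear. For $N\le3$ it is observed in \cite{BLZ} that they do:
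when null vectors appear, some of the $z_k$ become zero. We prove this
decoupling of null vectors at all levels.

Conti and Masoero \cite{CM} analyzed the system for large $\Delta$ and related
its solutions to partitions of $N$. The closest result to ours is due to Masoero
and Ruzza \cite{MR}. They treated the value $c=-2$ and the potentials given by
Wronskians of Laguerre polynomials. They proved that the number of these
potentials is at most the number $\Par(N)$ of partitions of $N$, with equality
if and only if the Verma module has no null vector at level $N$. The resonant
weights at $c=-2$ are studied further in \cite{Z}. We know of no earlier result
on null vectors that covers all levels for any other value of $c$.

We show that for all $c\ne1$ the product of $z_1\cdots z_N$ over all solutions,
suitably completed and counted with multiplicity, equals
\[
\prod_{mn\le N}(\Delta-\Delta_{m,n})^{\,n\Par(N-mn)} .
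\]
This is the Kac determinant with an extra factor $n$ in the exponents. We also
show that at $\Delta=\Delta_{m,n}$ at least $\Par(N-mn)$ solutions degenerate,
and exactly that many for all but finitely many $c$. Exceptional values of $c$
do occur, and we do not determine the exact number for them.

No explicit solutions are used. Instead, we remove the singularities that
approach the origin by a chain of local Darboux transformations. This is a local
variant of the reproduction procedure of Mukhin and Varchenko for
quasi-polynomials \cite{MV}. It gives the zeros of the product and their orders.
The proof ends with a comparison of degrees, as does the usual proof of the Kac
formula \cite{KR}. Here that comparison also yields the total number of
solutions, so we need not assume it.

Section \ref{s-eq} introduces the equations and the multiplicities of their
solutions. In Section \ref{s-main} we bound the roots, complete the set of
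solutions, and state the product formula, Theorem \ref{main}. Section
\ref{s-proof} contains its proof. In Section \ref{s-kac} we count solutions at a
Kac weight, see Theorem \ref{count}. The Appendix collects the facts about
apparent singularities that we need.

\section{BLZ equations and monster polynomials}
\label{s-eq}

\subsection{BLZ equations}
Throughout, $g\in\C\setminus\{0,1\}$ and
\[
c=13-6(g+g^{-1}),\qquad
\Delta_{m,n}=\frac{(m-ng)^2-(1-g)^2}{4g}\,.
\]
The numbers $\Delta_{m,n}$ with integers $m,n\ge1$ are the \emph{Kac weights}.
Up to a nonzero constant, the determinant of the contravariant form at level $N$
of the Verma module is
\begin{equation}
\label{kac}
\prod_{mn\le N}(\Delta-\Delta_{m,n})^{\Par(N-mn)} .
\end{equation}
If $g\notin\Q$, then level $N$ of the irreducible module $L(c,\Delta_{m,n})$ has
dimension $\Par(N)-\Par(N-mn)$, see \cite{FFu,KR}. We use these two facts only
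to interpret the results.

The \emph{BLZ equations} for distinct nonzero numbers $z_1,\dots,z_N$ are
\begin{equation}
\label{blz}
z_k-\Delta=\sum_{j\ne k}K(z_k/z_j),\qquad
K(w)=\frac{w}{w-1}+\frac{3w}{g(w-1)^2}+\frac{2w(w+1)}{g^2(w-1)^3}\,.
\end{equation}
In \cite{BLZ} the parameter is $\alpha=g^{-1}-1>0$ and the unknowns are
$4z_k/(1-g)$.

Let $\theta=z\,d/dz$. For a function $F$ set
\[
S[F]=-2\theta^2\log F+g\,\theta\log F .
\]
Then $S[F_1F_2]=S[F_1]+S[F_2]$ and $S[z^M]=gM$. A meromorphic function $V$ is
called \emph{apparent} at a point $a\ne0$ if for every $\lambda\in\C$ all
solutions of
\begin{equation}
\label{ode}
\theta^2\psi=(V+\lambda z^g)\,\psi
\end{equation}
are meromorphic near $a$. This form of the equation follows \cite{FFr}. The
substitution $x=z^{g/2}$, $\chi=x^{1/2}\psi$ turns it into the Schr\"odinger
equation
\begin{equation}
\label{schr}
\chi''=(U+E)\chi,\qquad U=x^{-2}\bigl(4g^{-2}V-\tfrac14\bigr),\qquad
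E=4g^{-2}\lambda ,
\end{equation}
and a summand $S[F]$ of $V$ becomes the summand $-2(\log F)''$ of $U$.

Let $\Pc_N$ be the affine space of monic polynomials of degree $N$. Put
\begin{equation}
\label{sigma}
u=\frac{g^2}{1-g}\,,\qquad \sigma^2=g\Delta+\frac{(1-g)^2}4\,.
\end{equation}
We call $P\in\Pc_N$ a \emph{monster polynomial} of level $N$ and weight $\Delta$
if $P(0)\ne0$ and the function $V=\sigma^2+uz+S[P]$ is apparent at all roots of
$P$. Up to a rescaling of $x$, the corresponding functions $U$ are the monster
potentials. Multiple roots are allowed.

For a function $B$ holomorphic near the roots of $P$, set
\[
r[B]=g^{-2}(\theta-g)B+\frac{(1-g)^2}{4g}\,.
\]
Suppose the roots $z_k$ of $P$ are simple and nonzero. Lemma \ref{DG} and the
identity $(\theta-g)S[z-a]=-g^2K(z/a)$ show, by a direct computation, that
$B+S[P]$ is apparent at $z_k$ if and only if
\begin{equation}
\label{simple}
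r[B](z_k)=\sum_{j\ne k}K(z_k/z_j).
\end{equation}
Since $r[\sigma^2+uz]=z-\Delta$, the monster polynomials with simple roots are
the solutions of \eqref{blz} up to permutations.

\subsection{Multiplicities}
\label{s-mult}
Let $E_N$ be the manifold of triples $(g,P,r)$, where $P\in\Pc_N$, $P(0)\ne0$,
and $r\in\C[z]/(P)$. Let $Z_N^\circ\subset E_N$ be the set of triples such that
$P$ has simple roots and $r(z_k)=\sum_{j\ne k}K(z_k/z_j)$ for all $k$. Its
closure $Z_N$ is an algebraic subvariety of codimension $N$.

\begin{lem}
\label{closure}
Let $P(0)\ne0$ and let $B$ be holomorphic near the roots of $P$. The function
$B+S[P]$ is apparent at all roots of $P$ if and only if $(g,P,r[B])\in Z_N$.
Every point of $Z_N$ is a limit of points of $Z_N^\circ$ with the same $g$.
\end{lem}

\begin{proof}
Let $(g_i,P_i,r_i)\in Z_N^\circ$ tend to $(g,P,r[B])$. Solving a first order
linear equation in a small disc about each root of $P$, we find $B_i\to B$ such
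that $r[B_i]\equiv r_i \pmod{P_i}$ for the parameter $g_i$. By \eqref{simple},
equation \eqref{ode} for $B_i+S[P_i]$ has trivial monodromy along the boundary
of each disc. The same holds in the limit. The singularities are regular, so
$B+S[P]$ is apparent.

Conversely, let $B+S[P]$ be apparent. By Lemma \ref{split} and \eqref{simple},
the triple $(g,P,r[B])$ is a limit of points of $Z_N^\circ$ with the same $g$.
Every class $r$ has the form $r[B]$, so the last assertion follows as well.
\end{proof}

We use the standard intersection theory of analytic cycles \cite{Ch,Fu}. Let
$\Theta:X\to E$ be a holomorphic map of manifolds and let $Z\subset E$ be an
analytic set of pure codimension $N$. The components of $\Theta^{-1}(Z)$ have
codimension at most $N$. If they all have codimension $N$, they carry positive
multiplicities and form a cycle $\Theta^*Z$. This operation respects
compositions and products and satisfies the projection formula. If $\Theta$ is a
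submersion, then $\Theta^*Z$ is reduced.

Let $E_{N,g}$ and $Z_{N,g}$ be the slices with fixed $g$. The manifold
$Z_N^\circ$ is transversal to $E_{N,g}$, and its slice is dense in $Z_{N,g}$ by
Lemma \ref{closure}. Hence the restriction of the cycle $Z_N$ to $E_{N,g}$ is
the reduced cycle $Z_{N,g}$.

Define $\Theta(g,\Delta,P)=(g,P,z-\Delta)\in E_N$. By Lemma \ref{closure}, $P$
is a monster polynomial if and only if $\Theta(g,\Delta,P)\in Z_N$. We will see
that for given $g$ and $\Delta$ there are finitely many such $P$. The
\emph{multiplicity} of $P$ is its coefficient in the cycle
$\Theta(g,\Delta,\cdot\,)^*Z_N$. If the roots are simple, this is the usual
multiplicity of a solution of \eqref{blz}.

\section{Limits of monster polynomials}
\label{s-main}

\subsection{A bound on the roots}

\begin{lem}
\label{bound}
Fix $N$, a number $\varepsilon>0$, and a compact subset of $\C\setminus\{0,1\}$.
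There is a constant $C$ such that for all $g$ in this subset and all $\Delta$,
the roots of every monster polynomial of level $N$ satisfy
$|z_k-\Delta|\le\varepsilon|\Delta|+C$.
\end{lem}

\begin{proof}
Give $\C\setminus\{0\}$ the metric $|dz/z|$ and fix a small $\eta>0$. List the
roots with multiplicity, and let $J$ index those that can be joined to $z_k$ by
a chain of roots with steps at most $\eta$. These roots lie within $N\eta$ of
$z_k$, and their distance from the other roots exceeds $\eta$. Near them choose
a branch of $x=z^{g/2}$ and write
\[
U=R+T,\qquad T=\sum_{j\in J}2(x-x_j)^{-2},
\]
with $R$ holomorphic at the points $x_j$, $j\in J$. By Lemma \ref{DG}, the
function $U^2$ has no residues. The residues of the rational function $T^2$ add
up to zero. Therefore $\sum_{j\in J}R'(x_j)=0$.

We have $x^3R'=2g^{-1}(\theta-g)(x^2R)$. The term $\sigma^2+uz$ of $V$
contributes $8g^{-1}(z-\Delta)$ plus a bounded constant to this expression. A
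root outside $J$ contributes a multiple of $K(z/z_j)$. A root in $J$ contributes
a function of $z/z_j$ that is holomorphic near $1$. So at the points $x_j$,
$j\in J$, the difference $x^3R'-8g^{-1}(z-\Delta)$ is bounded independently of
$\Delta$ and $P$. Hence
\[
\Bigl|\,\sum_{j\in J}(x_k/x_j)^3(z_j-\Delta)\Bigr|\le C_1(\eta).
\]
Both $x_k/x_j$ and $z_j/z_k$ are $1+O(\eta)$. This gives
$|z_k-\Delta|\le C_2\,\eta\,(|z_k|+|\Delta|)+C_1(\eta)$ with $C_2$ independent
of $\eta$. It remains to take $\eta$ small.
\end{proof}

Let $\Lambda=(\C\setminus\{0,1\})\times\C$ be the space of pairs $(g,\Delta)$,
and let $Y_N$ be the closure of $\Theta^{-1}(Z_N)$ in $\Lambda\times\Pc_N$. The
estimate of Lemma \ref{bound} extends to $Y_N$. So the projection
$Y_N\to\Lambda$ is proper, and it is finite because its fibers are affine. Every
component of $Y_N$ has dimension at least two, hence exactly two. We give the
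components the multiplicities of the cycle $\Theta^*Z_N$.

The fiber $Y_N(g,\Delta)$ of this cycle is a finite multiset in $\Pc_N$. It
depends continuously on $(g,\Delta)$, and its cardinality $d(N)$ is constant.
Its elements with $P(0)\ne0$ are the monster polynomials with their
multiplicities. The other elements are called \emph{degenerate}. They are the
limits of monster polynomials for which some roots tend to the origin.

\subsection{Main result}
Write $z_1(P),\dots,z_N(P)$ for the roots of $P$, and set
\[
D_N(g,\Delta)=\prod_{P\in Y_N(g,\Delta)}z_1(P)\cdots z_N(P).
\]
This is the norm of a regular function under a finite map, so it is regular on
$\Lambda$. By Lemma \ref{bound}, it is a monic polynomial in $\Delta$ of degree
$N\,d(N)$.

\begin{thm}
\label{main}
For all $g\in\C\setminus\{0,1\}$ and $N\ge0$ we have $d(N)=\Par(N)$ and
\begin{equation}
\label{formula}
D_N(g,\Delta)=\prod_{mn\le N}(\Delta-\Delta_{m,n})^{\,n\Par(N-mn)} .
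\end{equation}
\end{thm}

The proof is given in Section \ref{s-proof}. We first construct, near the
origin, a family of potentials with $mn$ small poles. We then show that for
$g\notin\Q$ poles can approach the origin in no other way. Finally, we use the
family to compute the orders of the zeros of $D_N$.

\begin{cor}
The number of monster polynomials of level $N$, counted with multiplicity, is at
most $\Par(N)$. It is smaller than $\Par(N)$ if and only if the Verma module of
central charge $c$ and highest weight $\Delta$ has a null vector at level $N$.
\end{cor}

\begin{proof}
Degenerate elements exist if and only if $D_N(g,\Delta)=0$. The products
\eqref{kac} and \eqref{formula} have the same zeros.
\end{proof}

\begin{example}
For $N=1$ we have $z_1=\Delta$. For $N=2$ put $\kappa=z_1z_2/(z_1-z_2)^2$.
Adding and subtracting equations \eqref{blz} gives
\begin{gather*}
8\kappa^2+(2g^2-3g+2)\,\kappa=g^2\Delta,\\
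z_1+z_2=(1+4\kappa)(1+4\kappa/g^2),\qquad
z_1z_2=\kappa\,(1+4\kappa)(1+4\kappa/g^2)^2 .
\end{gather*}
The product of $z_1z_2$ over the two values of $\kappa$ is
$\Delta\,(\Delta-\Delta_{2,1})(\Delta-\Delta_{1,2})^2$. The two values can
coincide away from the Kac weights, so multiplicities are needed.
\end{example}

\section{Proof of Theorem \ref{main}}
\label{s-proof}

Both sides of \eqref{formula} are continuous in $g$. So in this section we
assume that $g\notin\Q$.

\subsection{Darboux transformations near the origin}
\label{s-dar}
A function $V$ is called \emph{admissible} in a disc centered at $0$ if it is
meromorphic there, holomorphic at $0$, and apparent at all other points. Let
$V(0)=\sigma^2$. A solution of $\theta^2\psi=V\psi$ \emph{has exponent} $\sigma$
if it equals $z^\sigma\varphi$ with $\varphi$ holomorphic and nonzero at $0$.
Such a solution exists and is unique up to a factor, provided $-2\sigma$ is not
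a positive integer. The function $\varphi$ is meromorphic in the whole disc.

By Lemma \ref{darboux}, the Darboux transform $\widetilde V$ of $V$ by this
solution is admissible, and
\begin{equation}
\label{step}
\widetilde V-(\sigma+g/2)^2=V-\sigma^2+S[\varphi].
\end{equation}
The transformation is undone by the solution $z^{-\sigma-g/2}/\varphi$. If
$V=\sigma^2+B+S[F]$ with $B$ and $F$ holomorphic, then
$\widetilde V=(\sigma+g/2)^2+B+S[F\varphi]$. The function $F\varphi$ is again
holomorphic, since by Lemma \ref{DG} its order at a nonzero point has the form
$k(k+1)/2$.

Fix $m,n\ge1$ and put $s_k=(m+kg)/2$. Let $B_0$ be holomorphic in a disc centered
at $0$, with $B_0(0)=0$. Starting from $V^{(n)}=s_n^2+B_0$, let $V^{(k-1)}$ be
the transform of $V^{(k)}$ by the solution $z^{-s_k}\varphi^{(k)}$ with
$\varphi^{(k)}(0)=1$, for $k=n,\dots,1$. We call this the \emph{descending
chain} of $B_0$. It ends with $V^{(0)}=m^2/4+A_0$, where $A_0(0)=0$. The
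equation $\theta^2\psi=V^{(0)}\psi$ has the solutions
\begin{equation}
\label{two}
\frac{z^{m/2}}{\varphi^{(1)}}\,,\qquad
\frac{z^{m/2}}{\varphi^{(1)}}\int\Omega\,,\qquad\text{where}\quad
\Omega=z^{-m-1}\bigl(\varphi^{(1)}\bigr)^2dz .
\end{equation}
Set $\omega(B_0)=\Res_{z=0}\Omega$. A solution with exponent $-m/2$ exists if
and only if $\omega(B_0)=0$.

\subsection{Construction of a family of potentials}
Let $H$ be the Banach algebra of Laurent series $\sum a_kz^k$ with the norm
$\sum|a_k|\max\bigl(\rho^k,(\rho/2)^k\bigr)$. Its elements are functions on the
annulus $\rho/2\le|z|\le\rho$. Let $H_0\subset H$ be the subspace of series in
positive powers of $z$. We take $\rho$ so small that all $V^{(k)}-s_k^2$ have
small norm in $H_0$, and all $\varphi^{(k)}$ are holomorphic and nonzero for
$|z|\le2\rho$. Below, $\sigma^2$ and $\Delta$ are related by \eqref{sigma}.

\begin{prop}
\label{family}
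There are holomorphic functions $\Delta(B,t)\in\C$ and $P(B,t)\in\Pc_{mn}$,
defined near $(B_0,0)\in H_0\times\C$, with the following properties.
\begin{enumerate}
\item[(a)] $P(B,0)=z^{mn}$, and the constant term of $P(B,t)$ is $t^n$ times a
nonvanishing holomorphic function.
\item[(b)] $\Delta(B,t)=\Delta_{m,n}+t\,\delta(B,t)$ with $\delta$ holomorphic,
and $\delta(B_0,0)=0$ if and only if $\omega(B_0)=0$.
\item[(c)] For $t\ne0$ the function $\sigma^2+B+S[P]$ is admissible in
$|z|<\rho$. The triple $(B,\Delta,P)$ determines $t$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $A=\sum a_jz^j\in H_0$ be near $A_0$, let $s$ be near $m/2$, and let $t$ be
small. Let $L_s$ be the operator that annihilates $1$ and $z^m$ and divides
every other $z^k$, $k>0$, by $k(k-2s)$. The equation
\[
\varphi_0=t+z^m+L_s(A\varphi_0)
\]
is solved by a Neumann series. Both $\varphi_0$ and $\theta\varphi_0$ lie in $H$
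and depend holomorphically on $(A,s,t)$. For $k<m$ the coefficient of $z^k$ in
$\varphi_0$ has the form $t\,c_k(A,s)$. The function $\psi_0=z^{-s}\varphi_0$
satisfies $\theta^2\psi_0=(s^2+A)\psi_0$ if and only if
\begin{equation}
\label{res}
m(m-2s)=t\,o(A,s),\qquad o(A,s)=\sum_{j=1}^m a_jc_{m-j}(A,s).
\end{equation}
This determines $s=s(A,t)$ with $s(A,0)=m/2$. The number $o(A_0,m/2)$ is the
obstruction to a solution with exponent $-m/2$ for $V^{(0)}$. So it vanishes if
and only if $\omega(B_0)=0$.

Put $\sigma_k=-s+kg/2$, so that $2\sigma_k\notin\Z$ for $1\le k\le n$. Let
$W_0=s^2+A$, and let $W_{k+1}$ be the transform of $W_k$ by
$\psi_k=z^{\sigma_k}\varphi_k$, where
\begin{equation}
\label{rec}
\varphi_{k+1}=\varphi_k^{-1}\,(\theta+2\sigma_{k+1})^{-1}(\varphi_k^2).
\end{equation}
By Lemma \ref{darboux}, $\psi_{k+1}$ is a solution for $W_{k+1}$. At the point
$(A_0,0)$ this is the descending chain in reverse order, and $\varphi_k$ is
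proportional to $z^m/\varphi^{(k+1)}$, which is invertible in $H$. Hence
\eqref{rec} defines invertible elements $\varphi_0,\dots,\varphi_{n-1}$ of $H$
that depend holomorphically on $(A,t)$. With $w_k=\theta\psi_k/\psi_k$ we have
\[
W_{k+1}=-W_k+2w_k^2+gw_k+g^2/4,\qquad
w_{k+1}=-w_k-g/2+\varphi_k/\varphi_{k+1}.
\]
So $W_n$ also lies in $H$ and depends holomorphically on $(A,t)$.

Formula \eqref{rec} can also be applied to power series at $0$. By Section
\ref{s-dar}, the results are meromorphic in $|z|<\rho$. They agree with the
elements of $H$ just defined, because $\theta+2\sigma_{k+1}$ is injective on
single-valued functions in the annulus. For $t\ne0$ we have $\varphi_0(0)=t$ and
$\varphi_{k+1}(0)=\varphi_k(0)/(2\sigma_{k+1})$. Thus $W_n$ is admissible, and
\[
W_n=\sigma_n^2+A+S[\tau],\qquad \tau=\varphi_0\cdots\varphi_{n-1}.
\]
Here $\tau$ is holomorphic in the disc, and $\tau(0)$ is $t^n$ times a
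nonvanishing holomorphic function of $(A,t)$. For $t=0$, the function $\tau$ is
$z^{mn}$ times a function without zeros.

Let $P\in\Pc_{mn}$ be the polynomial with the same zeros as $\tau$. It depends
holomorphically on $(A,t)$ and satisfies (a). Put $B=A+S[\tau/P]$, so that
$W_n=\sigma_n^2+B+S[P]$. The Laurent series of $S[P]$ in the annulus contains no
positive powers. Hence $B$ is the positive part of $W_n$, and it is a
holomorphic function of $(A,t)$ with values in $H_0$.

The map $A\mapsto B(A,0)$ is inverted by the descending chain. That chain is
holomorphic on a neighborhood of $B_0$ in $H_0$, again by Neumann series. By the
inverse function theorem in Banach spaces, we may use $(B,t)$ as coordinates in
place of $(A,t)$.

Define $\Delta$ by $\sigma^2=\sigma_n^2$. Then
$g(\Delta-\Delta_{m,n})=(s-m/2)(s+m/2-ng)$, and (b) follows from \eqref{res}.
Finally, $t=0$ if and only if $P(0)=0$. For $t\ne0$ we can undo the
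transformations, starting from $W_n$, by the solutions with exponents
$-\sigma_n,\dots,-\sigma_1$. This recovers $\varphi_0$ up to a factor, and
therefore $t$.
\end{proof}

\begin{prop}
\label{converse}
Let $V_i=\sigma_i^2+B_i+S[P_i]$ be admissible in a fixed disc, with $B_i$
holomorphic, $B_i(0)=0$, $P_i\in\Pc_M$, $P_i(0)\ne0$, and $M\ge1$. Suppose that
$B_i\to B_0$ locally uniformly, $P_i\to z^M$, and the corresponding weights
$\Delta_i$ converge. Then $M=mn$ and $\lim\Delta_i=\Delta_{m,n}$ for some
$m,n\ge1$. For large $i$ we have $\Delta_i=\Delta(B_i,t_i)$ and
$P_i=P(B_i,t_i)$, where $t_i\to0$.
\end{prop}

\begin{proof}
The Kac weights are pairwise distinct for $g\notin\Q$, so we may pass to
subsequences. Choose the square roots $\sigma_i$ with nonnegative real part and
assume $\sigma_i\to\sigma$. Away from the origin, $V_i\to\sigma^2+gM+B_0$.
Normalize the solutions $z^{\sigma_i}\varphi_i$ with exponent $\sigma_i$ so that
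their Cauchy data at a fixed point have norm one. We may assume that
$\varphi_i\to\varphi\ne0$ locally uniformly in the punctured disc. The limit
equation has a regular singularity at $0$. So $\varphi$ has a finite order
$k\in\Z$ there, and $(\sigma+k)^2=\sigma^2+gM$. Thus $k\ne0$ and
\begin{equation}
\label{k}
2\sigma=-k+gM/k .
\end{equation}
In particular $2\sigma\notin\Q$, and the same argument applies to $-\sigma_i$.
Since $g\notin\Q$, equation \eqref{k} determines $k$, and changing the sign of
$\sigma$ changes the sign of $k$. We choose the sign for which $k=-m<0$.

Shrink the disc so that $\varphi$ has no zeros in it. The holomorphic functions
$P_i\varphi_i$ converge to $z^M\varphi$ in the whole disc, by the maximum
principle. Hence $M_1=M-m\ge0$, and for large $i$ they have $M_1$ zeros, all
tending to $0$. The transforms of $V_i$ therefore form a sequence of the same
kind, with $M_1$ in place of $M$ and $\sigma_i+g/2$ in place of $\sigma_i$. We
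have $2(\sigma+g/2)=m-gM_1/m$. If $M_1>0$, then \eqref{k} for the new sequence
again gives $k=-m$, and we repeat the step. After some number $n$ of steps no
poles remain. So $M=mn$ and $2\sigma=m-ng$, that is,
$\lim\Delta_i=\Delta_{m,n}$.

The limits of the solutions used have exponents $-s_n,\dots,-s_1$. They form the
descending chain of $B_0$, so the disc need not be made smaller than
$|z|<2\rho$. The last potentials are $(\sigma_i+ng/2)^2+A_i$, where
$\sigma_i+ng/2\to m/2$ and $A_i\to A_0$ in $H_0$.

The last step is undone by a solution $z^{-\sigma_i-ng/2}f_i$. Here $f_i$ is
holomorphic, $f_i(0)\ne0$, and after rescaling $f_i\to z^m/\varphi^{(1)}$.
Normalize the coefficient of $z^m$ in $f_i$ to be one, and put $t_i=f_i(0)$.
Then $t_i\to0$, and $\sigma_i+ng/2=s(A_i,t_i)$ by \eqref{res}. The other steps
are undone by the solutions with exponents $-s(A_i,t_i)+kg/2$, $1\le k<n$, which
are unique up to factors. Hence $V_i$ is the function $W_n$ constructed from
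$(A_i,t_i)$ in the proof of Proposition \ref{family}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\label{s-end}
Let $Y_{N,g}$ be the restriction of the cycle $Y_N$ to the given value of $g$.
Its components are curves that are finite over the $\Delta$-line. By Lemma
\ref{bound}, none of them lies in the hypersurface $P(0)=0$. The order of $D_N$
at $\Delta_0$ is the sum of the intersection numbers $i(y)$ of $Y_{N,g}$ with
this hypersurface at the points $y$ over $\Delta_0$.

Let $y=(\Delta_0,z^MQ_0)$, where $M\ge1$ and $Q_0(0)\ne0$. A polynomial near
$z^MQ_0$ factors uniquely as $P_1Q$, with $P_1$ near $z^M$ and $Q$ near $Q_0$.
The function $B_Q=uz+S[Q]$ is holomorphic near $0$ and vanishes there. If
$y\in Y_{N,g}$, then Proposition \ref{converse} gives $\Delta_0=\Delta_{m,n}$
and $M=mn$. In particular, degenerate elements occur only at Kac weights.

Now let $\Delta_0=\Delta_{m,n}$ and $M=mn\le N$, and let $Q_0\in\Pc_{N-M}$ be
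any polynomial with $Q_0(0)\ne0$. Define
\[
\Theta_1=\bigl(P_1,\,r[\sigma^2+B_Q]\bigr)\in E_{M,g}\,,\qquad
\Theta_2=\bigl(Q,\,r[\sigma^2+uz+S[P_1]]\bigr)\in E_{N-M,g}\,.
\]
The map $\Theta_1$ is defined where $P_1(0)\ne0$, and $\Theta_2$ is defined in a
whole neighborhood of $y$. By the Chinese remainder theorem,
\[
(P_1Q,\,r)\mapsto\Bigl(\bigl(P_1,\,r+g^{-2}(\theta-g)S[Q]\bigr),\,
\bigl(Q,\,r+g^{-2}(\theta-g)S[P_1]\bigr)\Bigr)
\]
is a local biholomorphism. It identifies $Z_{N,g}$ with
$Z_{M,g}\times Z_{N-M,g}$, because it does so where the roots are simple. Hence,
where $P_1(0)\ne0$, the cycle $Y_{N,g}$ is the intersection of
$\Theta_1^*Z_{M,g}$ and $\Theta_2^*Z_{N-M,g}$.

Apply Proposition \ref{family} with $B_0=B_{Q_0}$, and consider the injective
map
\[
\Phi(Q,t)=\bigl(\Delta(B_Q,t),\,P(B_Q,t)\,Q\bigr).
\]
We claim that near $y$ the cycle $\Theta_1^*Z_{M,g}$ is the image under $\Phi$
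of the set $t\ne0$, with multiplicity one. To see this, replace $B_Q$ by $B_Q+b$
in both $\Theta_1$ and $\Phi$, where $b=b_1z+\dots+b_Mz^M$ is a small additional
parameter. If $P_1(0)\ne0$, the polynomials $(\theta-g)b$ span $\C[z]/(P_1)$.
So the extended map $\Theta_1$ is a submersion, and the pulled back cycle is
reduced. By Lemma \ref{closure} and Propositions \ref{family} and
\ref{converse}, its support is the image of the extended map $\Phi$. That map is
injective, so the cycle is the pushforward of the fundamental cycle of its
source. Restriction to $b=0$ proves the claim.

For $t=0$ we have $\sigma^2+S[P_1]=\sigma^2+gM$. Thus $\Theta_2\circ\Phi$
restricts to the map that defines the monster polynomials of level $N-M$ and
weight $\Delta_{m,n}+mn$. There are finitely many of these. Hence
$\Gamma=(\Theta_2\circ\Phi)^*Z_{N-M,g}$ is a one-dimensional cycle, possibly
zero, with no component in the hyperplane $t=0$. Its intersection number with
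this hyperplane at $(Q_0,0)$ is the multiplicity $\mu(Q_0)$ of $Q_0$ as a
monster polynomial of weight $\Delta_{m,n}+mn$. Here $\mu(Q_0)=0$ if $Q_0$ is
not such a polynomial. By the projection formula,
\begin{equation}
\label{local}
Y_{N,g}=\Phi_*\Gamma\qquad\text{near }y .
\end{equation}
Proposition \ref{family}(a) now gives $i(y)=n\,\mu(Q_0)$.

Since $g\notin\Q$, the number $\Delta_{m,n}+mn=\Delta_{m,-n}$ is not a Kac
weight. So the sum of $\mu(Q_0)$ over all $Q_0$ is $d(N-mn)$. As $D_N$ is monic,
\[
D_N(g,\Delta)=\prod_{mn\le N}(\Delta-\Delta_{m,n})^{\,n\,d(N-mn)} .
\]
Comparing degrees gives $N\,d(N)=\sum_{mn\le N}n\,d(N-mn)$, and $d(0)=1$. The
numbers $\Par(N)$ satisfy the same recursion, as one sees from the logarithmic
derivative of $\prod_n(1-q^n)^{-1}$. Hence $d(N)=\Par(N)$, and Theorem
\ref{main} follows. \qed

\section{Solutions at a Kac weight}
\label{s-kac}

\subsection{The number of monster polynomials}

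\begin{thm}
\label{count}
Fix $m,n\ge1$ and $N\ge mn$. For every $g$ there is an inclusion of multisets
\begin{equation}
\label{incl}
z^{mn}\,Y_{N-mn}(g,\Delta_{m,n}+mn)\ \subset\ Y_N(g,\Delta_{m,n}).
\end{equation}
Outside a finite set of algebraic values of $g$, the left side is the multiset
of all degenerate elements of the right side. Thus the number of monster
polynomials of level $N$ and weight $\Delta_{m,n}$, counted with multiplicity,
is always at most
\[
\Par(N)-\Par(N-mn),
\]
with equality outside this finite set.
\end{thm}

The rank of the contravariant form at level $N$ and weight $\Delta_{m,n}$ is
constant outside a finite set of values of $g$. Hence the number of monster
polynomials equals the dimension of level $N$ of $L(c,\Delta_{m,n})$ for all but
finitely many $g$. Together with Theorem \ref{main}, this gives the following.

\begin{cor}
If $c$ is transcendental, then for all $\Delta$ and $N$ the number of monster
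polynomials of level $N$, counted with multiplicity, equals the dimension of
level $N$ of $L(c,\Delta)$.
\end{cor}

\begin{example}
The exceptional set can contain numbers $g\notin\Q$. Let $N=2$,
$\Delta=\Delta_{1,1}=0$, and $2g^2-3g+2=0$, so that $c=4$. Both values of
$\kappa$ in the example of Section \ref{s-main} vanish, and $Y_2(g,0)$ is the
polynomial $z(z-1)$ taken twice. There are no monster polynomials, although
level two of $L(4,0)$ is one-dimensional.
\end{example}

The proof of Theorem \ref{count} uses the next proposition, which is proved in
Section \ref{s-large}.

\begin{prop}
\label{nonzero}
Let $g=\mathrm i\gamma$, where $\gamma>0$ is sufficiently large. Then
$\omega(B_Q)\ne0$ for every monster polynomial $Q$ of level $N-mn$ and weight
$\Delta_{m,n}+mn$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{count}]
Let $g\notin\Q$. By Section \ref{s-end}, the degenerate elements of
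$Y_N(g,\Delta_{m,n})$ are the polynomials $z^{mn}Q$ with
$Q\in Y_{N-mn}(g,\Delta_{m,n}+mn)$. By \eqref{local} and Proposition
\ref{family}(b), the multiplicity of $z^{mn}Q$ is the intersection number of
$\Gamma$ with the divisor $t\delta=0$. It is at least $\mu(Q)$, with equality if
and only if $\omega(B_Q)\ne0$. This proves \eqref{incl} for $g\notin\Q$, and by
continuity for all $g$.

The number of degenerate elements is the order at $X=0$ of the polynomial
\[
\prod_{P\in Y_N(g,\Delta_{m,n})}\bigl(X-P(0)\bigr).
\]
Its coefficients are regular functions of $g\in\C\setminus\{0,1\}$. They are
defined over $\Q$, as are $Z_N$ and $\Theta$. By Proposition \ref{nonzero}, the
coefficient of $X^{\Par(N-mn)}$ is not identically zero. Its zeros form the
exceptional set.
\end{proof}

\subsection{Proof of Proposition \ref{nonzero}}
\label{s-large}
In this section we omit the indices of sequences.

\begin{lem}
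\label{wkb}
Let $G$ be the complement in $\C$ of a finite set containing $0$. Consider a
sequence of numbers $s$ with fixed real part and
$\operatorname{Im}s\to+\infty$. Let $h$ and $\varphi\ne0$ be sequences of
meromorphic functions on $\C$ such that
\[
\theta^2\varphi=2s\,(\theta\varphi+h\varphi),
\]
and suppose that $h$ tends to a holomorphic function $h_\infty$ locally
uniformly on $G$. Then, after rescaling and passing to a subsequence, $\varphi$
tends locally uniformly on $G$ to a nowhere vanishing solution of
$\theta\varphi=-h_\infty\varphi$.
\end{lem}

\begin{proof}
Put $\xi=\theta\varphi+h\varphi$. Then
\[
\theta\varphi=-h\varphi+\xi,\qquad
(\theta-2s)\,\xi=h\xi+(\theta h-h^2)\,\varphi .
\]
Take a circle in $G$ centered at $0$. On continuous functions on this circle,
the operator $(\theta-2s)^{-1}$ has norm at most $1/(2\operatorname{Im}s)$.
Hence $\max|\xi|=O(1/|s|)\max|\varphi|$ on the circle. The first equation and
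Gronwall's inequality then show that $\max|\varphi|/\min|\varphi|$ is bounded
there.

Along a radial segment in $G$ we have $\theta=d/d\log|z|$. Since the real part
of $s$ is fixed, $|\varphi|^2+|\xi|^2$ changes by a bounded factor along the
segment.

Normalize $\max|\varphi|=1$ on one circle. Moving along circles and radial
segments, we see that $\varphi$ is locally bounded on $G$. By Montel's theorem a
subsequence converges. The limit is nonzero and satisfies
$\theta\varphi=-h_\infty\varphi$ on the circle, hence on $G$. So it has no
zeros.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nonzero}]
Suppose that $\omega(B_Q)=0$ along a sequence of pairs $(g,Q)$ with
$g=\mathrm i\gamma$ and $\gamma\to+\infty$. The potentials $V^{(k)}$ of the
descending chain of $B_Q$ are admissible in the whole plane. So by \eqref{two}
the form $\Omega$ has no residues at nonzero points, and by assumption it has
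none at $0$.

Rescale $z$ so that $V^{(n)}=s_n^2+gz+S[Q]$. We may assume that every root of
the rescaled $Q$ converges in the Riemann sphere. Let $Q_\infty$ be the monic
polynomial whose roots are the finite limits, and let $G$ be the set where
$zQ_\infty\ne0$.

The function $\varphi^{(k)}$ satisfies the equation of Lemma \ref{wkb} with
$s=s_k$ and $h=h^{(k)}=(V^{(k)}-s_k^2)/(2s_k)$. Locally uniformly on $G$,
\[
h^{(n)}\to h_\infty=\frac1n\,(z+\theta\log Q_\infty).
\]
Suppose that $h^{(k)}\to h_\infty$ for some $k\ge2$. Lemma \ref{wkb} gives
$S[\varphi^{(k)}]/g\to-h_\infty$. By \eqref{step},
\[
2s_{k-1}h^{(k-1)}=2s_kh^{(k)}+S[\varphi^{(k)}].
\]
Dividing by $g$, we get $h^{(k-1)}\to h_\infty$. So the lemma applies for $k=1$,
and a multiple of $\varphi^{(1)}$ tends to $e^{-z/n}Q_\infty^{-1/n}$. This limit
is single-valued on $G$. Hence $Q_\infty=R^n$ for a polynomial $R$.

The integrals of $\Omega$ over closed curves vanish. Passing to the limit, we
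find that the form $e^{-2z/n}z^{-m-1}R^{-2}dz$ has no residues. Integration by
parts shows that it equals $d(e^{-2z/n}T)$ for a rational function $T$, that is,
\[
T'-\frac2n\,T=\frac1{z^{m+1}R^2}\,.
\]
Let $l=m+1+2\deg R$. At infinity $T$ has a zero of order $l$. Its finite poles
are those of the right side, each with order smaller by one. So $T$ has fewer
than $l$ poles, counted with multiplicity. This is a contradiction.
\end{proof}

\appendix

\section{Apparent singularities}

\begin{lem}[{\cite[Proposition 3.3]{DG}}]
\label{DG}
Let $U$ be meromorphic near $x_0$. All solutions of $\chi''=(U+E)\chi$ are
meromorphic near $x_0$ for all $E$ if and only if
\[
U=\frac{k(k+1)}{(x-x_0)^2}+\sum_{j\ge0}U_j\,(x-x_0)^j,\qquad
U_1=U_3=\dots=U_{2k-1}=0,
\]
for some integer $k\ge0$.
\end{lem}

We call $k$ the \emph{index} of the point. If $V=B+S[F]$ with $B$ holomorphic,
then the order of $F$ at the point is $k(k+1)/2$.

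\begin{lem}
\label{darboux}
Let $\theta^2\psi=V\psi$ and $w=\theta\psi/\psi$. Define the Darboux transform
of $V$ by $\psi$ as
\[
\widetilde V=V+S[\psi]+g^2/4=-V+2w^2+gw+g^2/4 .
\]
The functions $\tilde\psi=z^{-g/2}/\psi$ and $\tilde\psi\int z^{g-1}\psi^2dz$
are solutions for $\widetilde V$, and the transform of $\widetilde V$ by
$\tilde\psi$ is $V$. If $V$ is apparent at a point, so is $\widetilde V$.
\end{lem}

\begin{proof}
In the variable $x$ this is the classical transformation
$\widetilde U=U-2(\log\chi_0)''$ with $\chi_0=x^{1/2}\psi$, and the two
solutions are $1/\chi_0$ and $\chi_0^{-1}\int\chi_0^2\,dx$, up to factors. For
$E\ne0$ the map $\chi\mapsto\chi'-\chi\chi_0'/\chi_0$ is an isomorphism of the
solution spaces. So the new equation has trivial monodromy for $E\ne0$, and by
continuity for $E=0$. Its singularity is regular, so its solutions are
meromorphic.
\end{proof}

\begin{lem}
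\label{split}
Let $V=B+S[(z-a)^d]$ be apparent at $a\ne0$, with $B$ holomorphic. In a small
disc about $a$ there are holomorphic functions $B_i\to B$ and polynomials
$P_i\in\Pc_d$ with simple roots, $P_i\to(z-a)^d$, such that $B_i+S[P_i]$ is
apparent at every point.
\end{lem}

\begin{proof}
We show by induction on the index $k$ that $U$ is a locally uniform limit, in a
punctured disc, of potentials $U_i$ that are apparent in the whole disc and have
only poles of index one. The case $k=0$ is trivial.

Let $k\ge1$, and let $\chi$ be a solution of $\chi''=U\chi$ with a pole of order
$k$. Shrink the disc so that $\chi$ has no zeros. The transform $\widetilde U$
of $U$ by $\chi$ has index $k-1$. Let $\widetilde U_i\to\widetilde U$ be given
by induction. Choose solutions $\chi_i\to1/\chi$ for $\widetilde U_i$ that have
a pole at every pole of $\widetilde U_i$. This excludes only finitely many lines
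in each solution space. The transform $U_i$ of $\widetilde U_i$ by $\chi_i$ is
holomorphic at the old poles. Its poles are the zeros of $\chi_i$, which are
simple, and $U_i\to U$. This completes the induction.

The poles of $U_i$ tend to $x_0$. Their number is
$\frac1{4\pi\mathrm i}\oint(x-x_0)\,U_i\,dx$, which equals $d$ for large $i$.
Let $P_i$ have the corresponding roots. Then $B_i\to B$ on a circle about $a$,
and hence inside it.
\end{proof}

\end{document}
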